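\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[english]{babel}
\usepackage{indentfirst}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A short proof of the stability of the independence number of $G(n,r,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $[n]=\{1,\ldots,n\}$. By the theorem of Erd\H{o}s, Ko, and Rado \cite{EKR}, for $n \ge 2r$ a family of $r$-element subsets of $[n]$ with no two disjoint members has size at most $\binom{n-1}{r-1}$. Erd\H{o}s and S\'os asked what happens if one forbids intersections of size one instead. Frankl \cite{Fra} showed that for $r \ge 4$ and large $n$ the answer is $\binom{n-2}{r-2}$. This value is attained by the \textit{star} $S_{xy}$, which consists of all $r$-element subsets containing two given elements $x \neq y$.

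Both results concern the \textit{distance graph} $G(n,r,s)$, in which the $r$-element subsets of $[n]$ serve as vertices and an edge joins two subsets with exactly $s$ common elements. They determine its independence number $\alpha$ for $s=0$ and $s=1$. Let $G_p(n,r,s)$ be the random subgraph in which each edge is kept independently with probability $p$. Bollob\'as, Narayanan, and Raigorodskii \cite{BNR} discovered that for $s=0$ the independence number is \textit{stable}: it typically stays the same even when most edges are lost. Pyaderkin \cite{Pya} stated the analogous result for $s=1$ and $p=1/2$. We give a short proof of his theorem, which also identifies the extremal sets.

\begin{theorem}
\label{main}
Fix $r \ge 4$. With high probability (that is, with probability tending to $1$ as $n \to \infty$)
$$\alpha\left(G_{1/2}(n,r,1)\right)=\alpha\left(G(n,r,1)\right)=\binom{n-2}{r-2},$$
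and every maximum independent set of $G_{1/2}(n,r,1)$ is a star.
\end{theorem}

The argument in \cite{Pya} has three parts: a reduction to independent sets of $G(n,r,1)$ taken from \cite{Pya1}, an analysis of these sets based on the Ahlswede--Khachatrian theorem on non-trivial intersecting families, and a lemma on sets close to a star $S_{xy}$. The proof of that lemma overlooks the vertices containing neither $x$ nor $y$. Koshelev \cite{Kos}, who credits Yarovikova with noticing the gap, gave a repair that keeps the first two parts and adds a supersaturation theorem of Kupavskii and Shubin \cite{KS}.

More recently, Koshelev and Raigorodskii \cite{KR} found the order of the threshold probability for stability whenever $s \ge 1$ and $r>2s+2$. This gives another proof of the equality in Theorem \ref{main} for $r \ge 5$. It rests on the Jiang--Longbrake version of F\"uredi's delta-system theorem, the Kruskal--Katona theorem, and results from \cite{FF} and \cite{KS}. Their method does not reach $r=4$, and they quote the repair, which \cite{Kos} states for $r \ge 4$, only for $r \ge 5$.

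The proof below covers all $r \ge 4$ at once, and the only outside result it uses is Chernoff's inequality. Even Frankl's theorem is obtained along the way. We call a set $A$ of vertices of $G(n,r,1)$ \textit{$K_{t,t}$-free} if there are no distinct $v_1,\ldots,v_{2t} \in A$ with $|v_i \cap v_j|=1$ for all $i \le t<j$. The combinatorial part of the proof is the following statement.

\begin{theorem}
\label{structure}
Fix $r \ge 4$. Let $n$ be large and let $t$ be an integer with $1 \le t \le n^{1/(4r)}$. If $A$ is a $K_{t,t}$-free set of at least $\binom{n-2}{r-2}$ vertices of $G(n,r,1)$, then $|A \setminus S|=O\left(t^3n^{r-3}\right)$ for some star $S$.
\end{theorem}

Several ideas in the proof are borrowed. Replacing a family by the kernels of its large sunflowers is the delta-system method of Deza, Erd\H{o}s, and Frankl \cite{DEF}, which Frankl applied to singleton intersections in \cite{Fra} (see \cite{Kup} for a survey). We define kernels by a covering condition, as is done for the ``flowers'' of \cite{HJP}. Lemma \ref{blocks} is essentially the well-known description of triple systems without singleton intersections. Copies of $K_{t,t}$ play the role of the dense constructions of \cite{Pya1}. Finally, the comparison of the elements used outside a star with the vertices missing from it appears in \cite{Kos}.

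The simplification has two sources. First, we take kernels directly in an independent set of the \textit{random} graph, and only kernels of size at most three are needed. Second, the resulting error term in Theorem \ref{structure} is very small. It confines the vertices outside the star to $O(\log^3 n)$ elements, so a trivial count takes the place of supersaturation.

Section 2 derives both theorems from four short lemmas, and Section 3 proves the lemmas.

\section{Proofs of Theorems \ref{main} and \ref{structure}}

Throughout, $r \ge 4$ is fixed, $n$ is sufficiently large, and implied constants depend only on $r$. We put
$$G=G(n,r,1), \qquad M=\binom{n-2}{r-2}, \qquad N=\binom{n-3}{r-3}.$$
Thus a pair of elements lies in $M$ vertices, and a triple lies in $N=\Theta(n^{r-3})$ vertices.

\subsection{Proof of Theorem \ref{main}}

Randomness enters only through the next lemma, proved in Subsection 3.1.

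\begin{lemma}
\label{random}
Let $t=\lceil 3r\log_2 n\rceil$. With high probability the graph $H=G_{1/2}(n,r,1)$ has the following properties.
\begin{enumerate}[(a)]
\item Every independent set of $H$ is $K_{t,t}$-free.
\item If a vertex $v$ and a triple $T \subset [n]$ share exactly one element, then at least $N/3$ neighbours of $v$ in $H$ contain $T$.
\end{enumerate}
\end{lemma}

Suppose that (a) and (b) hold, and let $A$ be an independent set of $H$ with $|A| \ge M$. We show that $A$ is a star. This is enough: stars are independent in $G$, so we then get $M \le \alpha(G) \le \alpha(H) \le M$.

By (a) and Theorem \ref{structure}, there is a star $S=S_{xy}$ such that $m=|A \setminus S|=O(t^3N)$. Since $|A| \ge |S|$, we also have $|S \setminus A| \le m$. Call an element $z \notin \{x,y\}$ \textit{bad} if at least $N/3$ of the vertices containing $\{x,y,z\}$ are missing from $A$, and let $b$ be the number of bad elements. A vertex of $S \setminus A$ contains fewer than $r$ bad elements, so
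\begin{equation}
\label{bad}
bN/3 \le rm.
\end{equation}
In particular, $b=O(t^3)=O(\log^3 n)$.

Let $v \in A \setminus S$. Its neighbours in $H$ are missing from $A$, so by (b) every $z \notin \{x,y\}$ with $|v \cap \{x,y,z\}|=1$ is bad. If $v$ contained one of $x$ and $y$, this would give $n-r-1$ bad elements, which is too many. Hence $v$ contains neither, and then all elements of $v$ are bad. It follows that $m \le b^r$.

If $b \ge 1$, then \eqref{bad} gives $N \le 3rb^{r-1}=O(\log^{3r} n)$, which is impossible since $N \ge n-3$. So $b=0$, hence $m=0$ and $A=S$. This proves Theorem \ref{main}.

\subsection{Preliminaries for Theorem \ref{structure}}

Let $A$ be a $K_{t,t}$-free set of vertices. A set $K \subset [n]$ with $1 \le |K| \le 3$ is called a \textit{kernel} if for every $X \subset [n] \setminus K$ with $|X| \le 2rt$ some vertex of $A$ contains $K$ and is disjoint from $X$. Let $U$ be the set of those vertices of $A$ which are unions of kernels. The next two lemmas are proved in Subsections 3.2 and 3.3.

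\begin{lemma}
\label{kernels}
If $K$ and $K'$ are kernels, possibly equal, then $|K \cap K'| \neq 1$.
\end{lemma}

\begin{lemma}
\label{unions}
$|A \setminus U| \le (2rt)^3n^{r-3}$.
\end{lemma}

By Lemma \ref{kernels}, every kernel is a pair or a triple, and two kernels that meet share at least two elements. If two kernels both meet a third one, then each contains two of its at most three elements, so they meet each other. Thus meeting is an equivalence relation on kernels. We call the union of an equivalence class a \textit{component}. The components are pairwise disjoint, and each has at least two elements.

A \textit{block} is a non-empty union of kernels from one class. Every vertex of $U$ splits into blocks, namely its non-empty intersections with the components. The last lemma, proved in Subsection 3.4, counts the blocks.

\begin{lemma}
\label{blocks}
A component $C$ contains at most $\binom{|C|}{j-2}$ blocks of size $j$, for every $j \ge 2$. If $|C| \ge 5$, then all kernels in $C$ contain a common pair.
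\end{lemma}

\subsection{Proof of Theorem \ref{structure}}

Since $|A| \ge M$ and $t^3=o(n)$, Lemma \ref{unions} shows that $U$ is not empty. Let $C_1,\ldots,C_k$ be the components, with $C_1$ the largest, and put $d=n-|C_1|$. Note that $k-1 \le d/2$ and $d+2 \le n$. We use Lemma \ref{blocks} to count the vertices of $U$ according to how they split into blocks.

\begin{enumerate}
\item \textit{One block.} As $|C_i| \le n-d$ and $\sum_i |C_i| \le n$, the number of such vertices is at most
$$\sum_{i=1}^k \binom{|C_i|}{r-2} \le \sum_{i=1}^k \frac{|C_i|\,(n-d)\,n^{r-4}}{(r-2)!} \le (n-d)\,\frac{n^{r-3}}{(r-2)!}.$$

\item \textit{Two blocks, both of size two.} This occurs only for $r=4$. A component contains at most one block of size two, so the number of such vertices is at most
$$\binom{k}{2} \le \frac{d(d+2)}{8} \le \frac{dn}{8}=\frac{d}{4}\cdot\frac{n^{r-3}}{(r-2)!}.$$

\item \textit{All other splittings.} There are at most $n$ blocks of size two, and at most $\sum_i |C_i|^{j-2} \le n^{j-2}$ blocks of size $j \ge 3$. Hence at most $n^{r-f-2g}$ vertices split into $f$ blocks of size two and $g$ larger blocks of prescribed sizes. In the present case either $f+g \ge 3$, or $f+g=2$ and $g \ge 1$, so $f+2g \ge 3$. The number of ways to prescribe the sizes depends only on $r$, so there are $O(n^{r-3})$ such vertices.
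\end{enumerate}

Adding these bounds and the bound of Lemma \ref{unions}, we obtain
$$\frac{n^{r-2}}{(r-2)!}-O\left(n^{r-3}\right)=M \le |A| \le \left(n-\frac{3d}{4}\right)\frac{n^{r-3}}{(r-2)!}+O\left(t^3n^{r-3}\right).$$
Therefore $d=O(t^3)$. In particular $|C_1| \ge 5$, so all kernels in $C_1$ contain a common pair $\{x,y\}$. A vertex of $U$ that meets $C_1$ contains one of these kernels and thus lies in $S_{xy}$. At most $d^r=O(t^{3r})=O(n^{3/4})$ vertices avoid $C_1$. Consequently
$$|A \setminus S_{xy}| \le |A \setminus U|+d^r=O\left(t^3n^{r-3}\right),$$
as required.

\section{Proofs of lemmas}

\subsection{Proof of Lemma \ref{random}}

The graph $G$ contains at most $n^{2rt}$ copies of the complete bipartite graph $K_{t,t}$. A given copy loses all its edges with probability $2^{-t^2} \le n^{-3rt}$. So (a) fails with probability at most $n^{-rt} \to 0$.

For (b), fix $v$ and $T$. Adding to $T$ any $r-3$ elements outside $v \cup T$ produces a neighbour of $v$ in $G$. This gives $L=\binom{n-r-2}{r-3}=(1-o(1))N$ neighbours, and the number $\xi$ of those which remain adjacent to $v$ in $H$ is binomial with mean $\mu=L/2$. Chernoff's inequality states that $\mathbb{P}[\xi \le (1-\delta)\mu] \le e^{-\delta^2\mu/2}$ for $0<\delta<1$. Taking $\delta=1/4$, we get
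$$\mathbb{P}[\xi<N/3] \le \mathbb{P}[\xi \le 3L/8] \le e^{-L/64}.$$
There are at most $n^{r+3}$ pairs $(v,T)$, and $L \ge n-r-2$, so the probability that (b) fails also tends to zero.

\subsection{Proof of Lemma \ref{kernels}}

Suppose that $|K \cap K'|=1$. Put $K_i=K$ for $1 \le i \le t$ and $K_i=K'$ for $t<i \le 2t$. Choose $v_1,\ldots,v_{2t} \in A$ one after another so that $v_i$ contains $K_i$ and is disjoint from
$$\left(K \cup K' \cup v_1 \cup \ldots \cup v_{i-1}\right) \setminus K_i.$$
This is possible because the displayed set has at most $2+(2t-1)r \le 2rt$ elements. For $i<j$ we have $v_i \cap v_j \subset K_j$ and $|K_j|<r$, so the chosen vertices are distinct. For $i \le t<j$ we have $v_i \cap v_j=v_i \cap K'=K \cap K'$. This contradicts the assumption that $A$ is $K_{t,t}$-free.

\subsection{Proof of Lemma \ref{unions}}

For every set $K$ with $1 \le |K| \le 3$ which is not a kernel, fix a set $X(K) \subset [n] \setminus K$ of size at most $2rt$ that meets all vertices of $A$ containing $K$.

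Let $v \in A \setminus U$. Some element $z_1 \in v$ lies in no kernel contained in $v$. Hence we can find in $v$, in turn, elements
$$z_2 \in X(\{z_1\}), \qquad z_3 \in X(\{z_1,z_2\}), \qquad z_4 \in X(\{z_1,z_2,z_3\}).$$
The elements $z_1,\ldots,z_4$ are distinct and can be chosen in at most $n(2rt)^3$ ways. The rest of $v$ can be chosen in at most $n^{r-4}$ ways.

\subsection{Proof of Lemma \ref{blocks}}

If all kernels in $C$ contain a common pair, then so do all blocks in $C$, and both claims follow. Assume that there is no common pair. Since any two kernels in $C$ share at least two elements, all of them are triples.

Fix one of these triples, $K$. Every other kernel in $C$ consists of a pair from $K$ and one element outside $K$. Two kernels with different outside elements must use the same pair from $K$. So if two different outside elements occurred, all these kernels would use the same pair, contrary to our assumption. Hence $|C| \le 4$. Every block in $C$ now has size $j \in \{3,4\}$, and for these values $\binom{|C|}{j} \le \binom{|C|}{j-2}$. This proves the lemma.

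\end{document}
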